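\documentclass[12pt, letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,times,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{claim}[thm]{Claim}
\newcommand{\la}{\lambda}
\newcommand{\cB}{\mathcal{B}}

\title{Hylland--Zeckhauser equilibria at VCG prices\\ from a single fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Braverman (2021) showed that in every one-sided assignment problem the players'
utilities can be rescaled so that the resulting VCG prices support a
Hylland--Zeckhauser equilibrium. His proof smooths the auction with random noise,
finds a fixed point for each noise level, and passes to a limit.

We give a proof with no smoothing and no limit. It applies Brouwer's theorem once,
to an explicit map on pairs of weights and allocations. Every fixed point of this
map is an exact equilibrium with strictly positive weights. The only other
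ingredient is a classical exchange inequality for matchings, which we also prove.
\end{abstract}

\subsection*{Overview and summary of the proof}

\paragraph{Motivation.}
Suppose $n$ items are to be assigned to $n$ players by lottery. Hylland and
Zeckhauser \cite{HZ79} give everyone one token and prove that some prices clear the
market for probability shares. Braverman \cite[Theorem~5]{Bra21} proved that such
prices can be taken from an auction, so that each player's spending is the weighted
externality she imposes on the others. Our aim is a short and complete proof of his
theorem.

\medskip\noindent
{\bf Theorem~\ref{thm:main}.} {\em [informal]~~
For any utilities $u_{ij}\ge0$ there are weights $\la_i>0$ and a lottery over
optimal matchings for the values $\la_iu_{ij}$ that, together with the VCG prices
of these values, forms a Hylland--Zeckhauser (HZ) equilibrium. A player who does not
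spend her whole token receives only her favorite items.}

\paragraph{Main ingredients.}
We use two observations. (1)~The VCG prices have a formula that does not mention the
chosen matching and is visibly continuous in the weights. Only the matching jumps.
(2)~The jump does no harm if the allocation is a separate coordinate of the fixed
point. We move the allocation by one projected gradient step on weighted welfare.
This step is continuous, and it leaves an allocation in place exactly when that
allocation is optimal.

\paragraph{What becomes simpler.}
The proof in \cite{Bra21} averages payments over a small box of weights, estimates
the continuity of the average, and bounds the gap between average payments and
average prices. It then extracts a convergent subsequence of fixed points and
carries each conclusion through the limit. None of these steps appears here. That
proof also quotes the theory of unit-demand VCG, while ours derives the one fact it
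needs. Two ideas of \cite{Bra21} remain: a player's weight is adjusted by her
unspent budget, and a player at the weight cap must be receiving her favorite items.

\section{Introduction}

\subsection{Prices are continuous, payments are not}

Consider two players who both value item $A$ at $1$ and item $B$ at $0$, and who bid
with weights $\la_1,\la_2>0$. As $\la_1$ crosses $\la_2$, the first player's VCG
payment jumps from $0$ to $\la_2$. So the natural rule of raising a weight when its
owner underspends is not a continuous map on weights. The equilibrium sits exactly
at the jump: $\la_1=\la_2=2$, and each player gets $A$ with probability $1/2$.

The price of $A$, however, is $\min(\la_1,\la_2)$, which is continuous. The cost of a
given lottery at the current prices is therefore continuous in the weights and the
lottery jointly. We work with this cost, whether or not the lottery is optimal, and
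let the fixed point choose how ties are broken.

\subsection{Related works}

\paragraph{Existence of HZ equilibria.}
The original proof \cite{HZ79} uses Kakutani's theorem, as does a recent extension
beyond expected utility \cite{BBR26}. The {\sf FIXP}-membership results of
\cite{VY21,FHHH21} give proofs through Brouwer's theorem. Liu, Tao and Yan
\cite{LTY26} show {\sf FIXP}-completeness, and use a variational inequality with
assignment duality to compute approximate equilibria. These works concern HZ
equilibria in general, and not every HZ equilibrium comes from VCG
\cite[Section~3.2.1]{Bra21}. The only earlier proof of the VCG refinement that we
know of is Braverman's.

\paragraph{Fixed points over weights.}
Adjusting welfare weights until budgets balance is Negishi's method \cite{Neg60}.
Nguyen and Teytelboym \cite{NT24} relate existence in pseudomarkets to existence in
markets with transfers. Cole and Tao \cite{CT21} obtain efficient envy-free lotteries
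from a Kakutani fixed point on pairs of weights and lotteries, the same kind of
domain as ours. The projection step is the standard proof of the
Hartman--Stampacchia theorem on variational inequalities \cite{HS66}.

\paragraph{Pacing equilibria.}
The closest parallel is budget pacing in separate second-price auctions. There,
existence was first proved by smoothing and a limit \cite{CKSS22}, and an easier
fixed-point proof was later given in \cite{FHHH23}. Our fixed point can be read as a
pacing equilibrium of the unit-demand VCG auction.

\paragraph{Unit-demand VCG.}
Claim~\ref{cl:vcg} below is due to Demange \cite{Dem82} and Leonard \cite{Leo83}. We
prove it by a standard alternating-path argument, in the spirit of \cite{Sha62}. The
tools in this paper are thus all known; the contribution is the short route through
them to Braverman's theorem.

\section{One-sided allocation}

\subsection{Setup and a formula for the prices}

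A {\em lottery} is a vector $y\ge0$ with $\sum_jy_j=1$. Let $\cB$ be the set of
$n\times n$ bi-stochastic matrices. Row $x_i$ of $X\in\cB$ is player $i$'s lottery.

Fix values $v_{ij}\ge0$. Let $W$ be the largest total value of a matching of players
to items, and let $W_{-i}$ be the largest value of a matching that leaves player $i$
unmatched. Since $v\ge0$, some permutation has value $W$; we call such permutations
{\em optimal}. When VCG selects an optimal $\pi$, it charges player $i$ her
externality
\begin{equation}\label{eq:pay}
  W_{-i}-\bigl(W-v_{i\pi(i)}\bigr).
\end{equation}
This is non-negative, because $\pi$ without player $i$'s edge is a matching that
leaves her unmatched. Define
\begin{equation}\label{eq:def}
  a_i:=W-W_{-i}\ge0,\qquad\quad C_j:=\max_k\,(v_{kj}-a_k).
\end{equation}
These are continuous functions of $v$, since $W$ and $W_{-i}$ are maxima of finitely
many linear functions. By definition,
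\begin{equation}\label{eq:dual}
  v_{ij}\le a_i+C_j\qquad\text{for all }i,j.
\end{equation}

\begin{claim}\label{cl:vcg}
If $\pi$ is optimal, then $v_{i\pi(i)}=a_i+C_{\pi(i)}$ for every $i$.
\end{claim}

The proof takes two short paragraphs and is in Appendix~\ref{app}. The claim says
that the payment \eqref{eq:pay} equals $C_{\pi(i)}$. In other words, the $C_j$ are the
{\em VCG prices}: under every optimal permutation, whoever receives item $j$ pays
$C_j$. In particular $C_j\ge0$. Summing the claim over $i$ gives
\begin{equation}\label{eq:sum}
  \sum_ia_i+\sum_jC_j=W.
\end{equation}

\subsection{Positive weights and their VCG prices give an equilibrium}

Properties 1--5 below are those of \cite[Theorem~5]{Bra21}, and property~6 is the
addition stated in Section~1.5 of that paper. We require $\la_i>0$ rather than
$\la_i\ge0$. This excludes the vacuous solution $\la=0$ and makes property~5 a
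statement about the true utilities.

\begin{thm}\label{thm:main}
For every $n\times n$ matrix of utilities $u_{ij}\ge0$ there are weights $\la_i>0$,
prices $C_j\ge0$ and a matrix $X$ such that, with $v_{ij}:=\la_iu_{ij}$:
\begin{enumerate}
\item $X$ is bi-stochastic;
\item $C$ is the vector of VCG prices for $v$;
\item every permutation $\pi$ with $x_{i\pi(i)}>0$ for all $i$ is optimal for $v$;
\item $C\cdot x_i\le1$ for every player $i$;
\item $x_i$ maximizes $v_i\cdot y$, and hence $u_i\cdot y$, over lotteries $y$ with
      $C\cdot y\le1$;
\item if $C\cdot x_i<1$, then $u_{ij}=\max_\ell u_{i\ell}$ whenever $x_{ij}>0$.
\end{enumerate}
\end{thm}

\begin{proof}
A common positive factor in the utilities can be absorbed into the weights. So we may
assume that {\em any two unequal utilities differ by more than $n$}.

\paragraph{The fixed point.}
Given $(\la,X)\in[0,1]^n\times\cB$, put $v_{ij}:=\la_iu_{ij}$, define $a$ and $C$ by
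\eqref{eq:def}, and let $p_i:=C\cdot x_i$ be player $i$'s spending. Map $(\la,X)$ to
$(\la',X')$, where
\begin{align*}
  \la_i'&:=\text{the point of $[0,1]$ nearest to }\la_i+1-p_i,\\
  X'&:=\text{the point of $\cB$ nearest to }X+v\quad\text{(in Euclidean distance).}
\end{align*}
Projection onto a closed convex set is continuous, so this is a continuous map of the
compact convex set $[0,1]^n\times\cB$ to itself. By Brouwer's theorem it has a fixed
point $(\la,X)$, which we now consider. Property {\bf 1} holds by construction, and
property {\bf 2} holds by Claim~\ref{cl:vcg}.

The equation $\la'=\la$ gives
\begin{equation}\label{eq:fixla}
  p_i<1\ \Rightarrow\ \la_i=1,\qquad\quad p_i>1\ \Rightarrow\ \la_i=0.
\end{equation}
The equation $X'=X$ says that $X$ is the point of the convex set $\cB$ nearest to
$X+v$, so $\langle v,Y-X\rangle\le0$ for all $Y\in\cB$. Taking $Y$ to be the matrix of
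an optimal permutation gives $\langle v,X\rangle\ge W$.

\paragraph{$X$ uses only tight pairs.}
Since $X$ is bi-stochastic, \eqref{eq:sum} gives
$$
  \sum_{i,j}x_{ij}\,(a_i+C_j-v_{ij})=W-\langle v,X\rangle\le0.
$$
Every term on the left is non-negative by \eqref{eq:dual}. Hence
\begin{equation}\label{eq:tight}
  v_{ij}=a_i+C_j\ \text{ whenever }x_{ij}>0,
  \qquad\text{and so}\qquad v_i\cdot x_i=a_i+p_i.
\end{equation}
A permutation in the support of $X$ therefore has value $\sum_ia_i+\sum_jC_j=W$. This
is property {\bf 3}.

\paragraph{Weights are positive and nobody overspends.}
If $\la_i=0$, then $v_i=0$, so $p_i=-a_i\le0$ by \eqref{eq:tight}. Then
\eqref{eq:fixla} gives $\la_i=1$, a contradiction. Thus every $\la_i$ is positive,
and \eqref{eq:fixla} gives $p_i\le1$. This is property {\bf 4}.

\paragraph{Everyone gets a best affordable lottery.}
Suppose $p_i=1$. For every lottery $y$ with $C\cdot y\le1$, \eqref{eq:dual} and
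\eqref{eq:tight} give
$$
  v_i\cdot y\ \le\ a_i+C\cdot y\ \le\ a_i+p_i\ =\ v_i\cdot x_i.
$$
Suppose instead that $p_i<1$, so that $\la_i=1$ and $v_i=u_i$. All prices lie in
$[0,n]$, because they are non-negative and $\sum_jC_j=\sum_kp_k\le n$. If $x_{ij}>0$,
then for every item $\ell$, \eqref{eq:dual} and \eqref{eq:tight} give
$$
  u_{i\ell}-u_{ij}\ \le\ C_\ell-C_j\ \le\ n.
$$
By our scaling this forces $u_{i\ell}\le u_{ij}$. So player $i$ receives only her
favorite items, and no lottery is better for her. This proves properties {\bf 5} and
{\bf 6}.
\end{proof}

\paragraph{Cheapest bundles.}
Hylland and Zeckhauser also ask each player to buy a cheapest lottery among her best
affordable ones. This holds here as well: if $u_i\cdot y\ge u_i\cdot x_i$, then
$a_i+C\cdot y\ge v_i\cdot y\ge v_i\cdot x_i=a_i+p_i$, so $C\cdot y\ge p_i$.

\begin{thebibliography}{FHHH23}

\bibitem[BBR26]{BBR26}
P.~Becker, F.~Brandt, and S.~Rammohan.
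Efficient and envy-free random assignment beyond expected utility.
arXiv:2606.13730, 2026.

\bibitem[Bra21]{Bra21}
M.~Braverman.
Optimization-friendly generic mechanisms without money.
arXiv:2106.07752, 2021.

\bibitem[CKSS22]{CKSS22}
V.~Conitzer, C.~Kroer, E.~Sodomka, and N.~E. Stier-Moses.
Multiplicative pacing equilibria in auction markets.
{\em Operations Research}, 70(2), 2022. arXiv:1706.07151.

\bibitem[CT21]{CT21}
R.~Cole and Y.~Tao.
On the existence of Pareto efficient and envy-free allocations.
{\em Journal of Economic Theory}, 193, 2021. arXiv:1906.07257.

\bibitem[Dem82]{Dem82}
G.~Demange.
Strategyproofness in the assignment market game.
Working paper, \'Ecole Polytechnique, 1982.

\bibitem[FHHH21]{FHHH21}
A.~Filos-Ratsikas, K.~A. Hansen, K.~H{\o}gh, and A.~Hollender.
FIXP-membership via convex optimization: games, cakes, and markets.
arXiv:2111.06878, 2021.

\bibitem[FHHH23]{FHHH23}
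A.~Filos-Ratsikas, K.~A. Hansen, K.~H{\o}gh, and A.~Hollender.
PPAD-membership for problems with exact rational solutions: a general approach via
convex optimization.
arXiv:2312.01237, 2023.

\bibitem[HS66]{HS66}
P.~Hartman and G.~Stampacchia.
On some non-linear elliptic differential-functional equations.
{\em Acta Mathematica}, 115:271--310, 1966.

\bibitem[HZ79]{HZ79}
A.~Hylland and R.~Zeckhauser.
The efficient allocation of individuals to positions.
{\em Journal of Political Economy}, 87(2):293--314, 1979.

\bibitem[Leo83]{Leo83}
H.~B. Leonard.
Elicitation of honest preferences for the assignment of individuals to positions.
{\em Journal of Political Economy}, 91(3):461--479, 1983.

\bibitem[LTY26]{LTY26}
Z.~Liu, Y.~Tao, and Y.~Yan.
Settling the complexity of Hylland--Zeckhauser equilibria.
arXiv:2606.06317, 2026.

\bibitem[Neg60]{Neg60}
T.~Negishi.
Welfare economics and existence of an equilibrium for a competitive economy.
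{\em Metroeconomica}, 12:92--97, 1960.

\bibitem[NT24]{NT24}
T.~Nguyen and A.~Teytelboym.
Equilibrium in pseudomarkets.
In {\em ACM Conference on Economics and Computation}, 2024.

\bibitem[Sha62]{Sha62}
L.~S. Shapley.
Complements and substitutes in the optimal assignment problem.
{\em Naval Research Logistics Quarterly}, 9:45--48, 1962.

\bibitem[VY21]{VY21}
V.~V. Vazirani and M.~Yannakakis.
Computational complexity of the Hylland--Zeckhauser scheme for one-sided matching
markets.
In {\em Innovations in Theoretical Computer Science}, 2021. arXiv:2004.01348.

\end{thebibliography}

\appendix
\section{The exchange inequality for unit-demand VCG}\label{app}

\begin{proof}[Proof of Claim~\ref{cl:vcg}]
Let $j=\pi(i)$. By \eqref{eq:def}, we must show that $v_{kj}-a_k\le v_{ij}-a_i$ for
every player $k$. Take a matching $M$ of value $W_{-k}$ that leaves $k$ unmatched.
Form a bipartite multigraph from the edges of $\pi$ and of $M$, and then replace the
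edge $(i,j)$ of $\pi$ by the edge $(k,j)$. Every vertex has degree at most $2$, and
player $i$ has degree at most $1$.

The components are therefore paths and even cycles, where a doubled edge counts as a
cycle. Coloring their edges alternately splits the multigraph into two matchings, at
least one of which leaves $i$ unmatched. Comparing total values,
$$
  W+W_{-k}-v_{ij}+v_{kj}\ \le\ W+W_{-i}.
$$
This rearranges to $v_{kj}-a_k\le v_{ij}-a_i$.
\end{proof}

\end{document}
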